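\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sr}{\operatorname{sr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\va}{\bs{a}}\newcommand{\ve}{\bs{e}}\newcommand{\vh}{\bs{h}}
\newcommand{\vm}{\bs{m}}\newcommand{\vr}{\bs{r}}\newcommand{\vu}{\bs{u}}
\newcommand{\vv}{\bs{v}}\newcommand{\vw}{\bs{w}}\newcommand{\vx}{\bs{x}}
\newcommand{\vy}{\bs{y}}\newcommand{\vz}{\bs{z}}\newcommand{\vd}{\bs{\delta}}
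\newcommand{\mA}{\bs{A}}\newcommand{\mB}{\bs{B}}\newcommand{\mC}{\bs{C}}
\newcommand{\mE}{\bs{E}}\newcommand{\mF}{\bs{F}}\newcommand{\mG}{\bs{G}}
\newcommand{\mH}{\bs{H}}\newcommand{\mI}{\bs{I}}\newcommand{\mM}{\bs{M}}
\newcommand{\mP}{\bs{P}}\newcommand{\mQ}{\bs{Q}}\newcommand{\mS}{\bs{S}}
\newcommand{\mT}{\bs{T}}\newcommand{\mX}{\bs{X}}\newcommand{\mZ}{\bs{Z}}
\newcommand{\mPi}{\bs{\Pi}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cH}{\mathcal{H}}\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Solving General Bilinear Inverse Problems\\ Using Random Modulators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A message of length $N$ is spread by random modulators and passed once through an unknown operator. The receiver knows only that the operator lies in a given $K$-dimensional linear space. We give a polynomial-time decoder that works for every such space, including those whose members do not commute. With Gaussian modulators, the message is recovered as soon as the stable rank of the operator exceeds a constant times $K+N$, which is optimal up to the constant. With binary modulators, a stable rank of order $N+K\log n$ suffices, where $n$ is the length of the code, and one draw of the code serves all messages and all such operators. Recovery is stable under noise. For a Gaussian random operator with any known covariance, a fixed pair of filters replaces the stable rank by the ordinary rank at the cost of one logarithm.

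We illustrate the results on blind decoding over time-varying channels and on array calibration with mutual coupling.
\end{abstract}

\section{Introduction}

We study the recovery of a message from one observation made through an unknown linear operator. The observation is
\begin{equation}\label{eq:model}
\vy=\mH\mC\vm+\ve ,
\end{equation}
where $\vm\in\C^N$ is the message, $\mC$ is a known $n\times N$ code, $\ve$ is noise, and $\mH$ is an unknown member of a known $K$-dimensional space $\cH$ of $L\times n$ matrices. Every bilinear map can be written as $(\vh,\vx)\mapsto\mH(\vh)\vx$ with $\mH(\vh)$ linear in $\vh$. Thus \eqref{eq:model} is the general bilinear inverse problem with one argument confined to a subspace.

There are about $K+N$ unknowns, whereas linear inversion of the lifted problem takes $KN$ equations. Can an efficient decoder work with about $K+N$ equations, whatever the space $\cH$? For convolutions and for unknown sensor gains, the answer is known to be yes, up to logarithmic and coherence factors \cite{ARR,LS15,LLSW}. In those cases a change of basis makes every member of $\cH$ diagonal, so that each equation involves one row of the code, independent of all the others. Ling and Strohmer \cite{LS15} formulate self-calibration for a general dependence of the operator on its parameters, and then restrict their theory to diagonal operators. To our knowledge the general linear case has remained open. We answer the question for every $\cH$, with the stable rank of $\mH$ as the count of usable equations.

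Our use of binary modulators follows the work of Ahmed and Romberg on sampling correlated signals \cite{AR}. They place known random modulators in front of a fixed linear stage, so that its outputs become informative measurements of a low-rank matrix. They then control a coherence of the iterates in their proof alongside the Frobenius norm, and they remove the coherence assumption by preprocessing. These steps have analogues here, where the linear stage is itself the unknown. The operator norm plays a role like that of the coherence, and the decoder enforces a bound on it.

The main obstacle is that $\cH$ may contain operators of very low rank or very poor conditioning, so the lifted map need not have a restricted isometry property. Exact recovery nevertheless requires that \emph{no} change of the operator can imitate a change of the message. We prove this for binary codes by replacing each operator with bounded rational functions of it, and counting the sign patterns of those functions (Lemmas~\ref{lem:rational} and~\ref{lem:binary}).

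Sections~\ref{sec:model}--\ref{sec:components} describe the model, its applications, and the components we use. Section~\ref{sec:main} presents three architectures and their guarantees. The proofs occupy Sections~\ref{sec:scaling}--\ref{sec:last}. The paper is theoretical: we report no experiments and do not optimize constants.

\subsection{Notation}
Matrices and vectors are bold. We write $\ip{\vx}{\vz}=\vx^*\vz$ and $\ip{\mA}{\mB}=\tr(\mA^*\mB)$. The operator and Frobenius norms are $\|\mA\|$ and $\|\mA\|_\F$. The \emph{stable rank} of $\mA\neq\bs0$ is
\[
\sr(\mA)=\|\mA\|_\F^2/\|\mA\|^2\le\rank(\mA).
\]
For unit vectors, $s(\vu,\vm)=\|(\mI-\vm\vm^*)\vu\|_2$ is the sine of the angle between them. A standard complex Gaussian variable has independent $\mathcal N(0,1/2)$ real and imaginary parts. Logarithms are natural, and $c_0,c_1,\ldots$ are numerical constants.

\subsection{Signal model}\label{sec:model}
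We assume nothing about $\cH$ except that a basis for it is given. The pairs $(\mH,\vm)$ and $(\alpha\mH,\vm/\alpha)$ produce the same data, so we take $\|\vm\|_2=1$ and measure the error by $s(\vu,\vm)$. We assume $n\ge3$ throughout.

The closest earlier results concern convolution with a Gaussian code. There $\sr(\mH)=L/\mu_h^2$, where $\mu_h^2$ is the peak-to-average ratio of the squared frequency response. For a filter with $K$ taps, nuclear-norm minimization succeeds when $L\gtrsim\max(K,\mu_h^2N)\log^3L$ \cite{ARR}, and regularized gradient descent succeeds when $L\gtrsim\mu_h^2\max(K,N)\log^2L$ \cite{LLSW}. Noise, several users, and modulated inputs are treated in \cite{CFWY,JKS,HA}, and diagonal calibration models in \cite{LS15,LS18}. All of these use the diagonal structure. A second line of work requires the measurements to be random in both arguments \cite{RFP,CDDD}, which is not the case for a given physical operator. Identifiability has been studied for convolutions and for general bilinear maps \cite{LLB,KK}, without efficient decoders.

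Time-varying channels have been identified from a known probe \cite{PRT}. The blind method of \cite{SD} also finds unknown delays and Doppler shifts, but its sample requirement grows at least as the product of the number of paths and the dimension of the signal subspace.

\subsection{Applications in communications and array calibration}\label{sec:apps}
A time-varying channel on blocks of length $L=n$ is a superposition of delays and Doppler shifts \cite{Bello}:
\begin{equation}\label{eq:ltv}
(\mH\vx)[t]=\sum_{(\tau,f)\in\Lambda}h_{\tau,f}\,e^{2\pi i ft/L}\,x[t-\tau],\qquad t\in\mathbb Z_L .
\end{equation}
The set $\Lambda\subset\mathbb Z_L^2$ of $K$ possible shifts is known, and the coefficients are not. Delays and Doppler shifts do not commute, so this family cannot in general be diagonalized. The shifts are unitary and mutually orthogonal, which gives $\sr(\mH)=L/\mu^2$ with $\mu=\|\mH\|/\|\vh\|_2$. Theorem~\ref{thm:gauss} below decodes one block, without pilots, when $L\gtrsim\mu^2(K+N)$. For independent Rayleigh coefficients with any power profile, Corollary~\ref{cor:rank} succeeds with probability $0.99$ when $L\gtrsim(K+N)\log L$.

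In an antenna array, mutual coupling multiplies the received field by an unknown matrix that is not diagonal \cite{FW}. Any linear model of that matrix with $K$ parameters fits \eqref{eq:model}. So do space-varying blurs expanded in a known basis, and any of these operators followed by subsampling.

\subsection{Architectural components}\label{sec:components}
The encoder is a bank of $N$ \emph{modulators} followed by an adder. The $j$th modulator multiplies the symbol $m[j]$ by a known waveform, the $j$th column of $\mC$. In a \emph{binary code} the entries of $\mC$ are independent uniform signs. In a \emph{Gaussian code} they are independent standard complex Gaussians. Our last architecture also uses two fixed matrix multipliers, one before the unknown operator and one after it.

\section{Main Results: Encoding Architectures}\label{sec:main}

We first record what cannot be improved. Section~\ref{sec:arch1} then describes the decoder and its guarantee for binary codes. Section~\ref{sec:arch2} removes the logarithm for Gaussian codes, and Section~\ref{sec:arch3} removes the conditioning assumption for random operators.

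\subsection{Limits for known and unknown operators}\label{sec:limits}
Let $N\ge2$, and let $\mH$ be the projection onto the first $\rho$ coordinates, so that $\sr(\mH)=\rho$. Suppose $\ve=\bs0$ and $\vy\ne\bs0$.

If $\rho<N$, then $\mH\mC$ has a null vector. Adding it to $\vm$ changes the direction of $\vm$ without changing $\vy$, so recovery fails even when $\mH$ is known. If $\rho\le K$, let $\cH$ contain all diagonal matrices supported on those coordinates. Then every $\vm'$ for which the first $\rho$ entries of $\mC\vm'$ are nonzero explains the data.

A guarantee valid for all $\cH$ must therefore assume $\sr(\mH)\ge(K+N)/2$.

\subsection{Architecture 1: A bank of binary modulators}\label{sec:arch1}

\subsubsection{System model}
Let $\mB_1,\ldots,\mB_K$ be an orthonormal basis of $\cH$. For $\mX\in\C^{K\times N}$ with rows $\vx_1^\T,\ldots,\vx_K^\T$, put $\cA(\mX)=\sum_k\mB_k\mC\vx_k$. If $\mH=\sum_kh_k\mB_k$, then $\mH\mC\vm=\cA(\vh\vm^\T)$. The samples are thus linear measurements of a rank-one matrix.

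\subsubsection{Matrix recovery}
The decoder takes one parameter $\rho$, a lower bound on $\sr(\mH)$. Define a norm on $\cH$ by
\[
\|\mA\|_\rho=\max\big(\|\mA\|_\F,\ \sqrt\rho\,\|\mA\|\big).
\]
Note that $\|\mH\|_\rho=\|\mH\|_\F$ exactly when $\sr(\mH)\ge\rho$. We first solve the semidefinite program
\begin{equation}\label{eq:sdp}
\begin{aligned}
\max_{\mS,\mX,\mT}\ \re\ip{\vy}{\cA(\mX)}\quad\text{subject to}\quad
&\begin{bmatrix}\mS&\mX\\ \mX^*&\mT\end{bmatrix}\succeq\bs0,\qquad \tr\mS\le1,\qquad\tr\mT\le1,\\
&\sum_{k,k'}S[k,k']\,\mB_k\mB_{k'}^*\preceq\rho^{-1}\mI .
\end{aligned}
\end{equation}
Without the last constraint, $\mX$ would range over the unit ball of the nuclear norm. Let $\vu_0$ be a leading unit eigenvector of the complex conjugate of the optimal $\mT$. For $k=0,1,\ldots$ we then compute
\begin{equation}\label{eq:iter}
\begin{aligned}
\mA_k&\in\operatorname{argmin}\big\{\|\vy-\mA\mC\vu_k\|_2:\ \mA\in\cH,\ \|\mA\|_\rho\le2\|\vy\|_2\big\},\\
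\vv_k&=\vu_k+\frac{\mC^*\mA_k^*(\vy-\mA_k\mC\vu_k)}{\|\mA_k\|_\F^2},\qquad
\vu_{k+1}=\frac{\vv_k}{\|\vv_k\|_2}.
\end{aligned}
\end{equation}
Each step is a semidefinite program of polynomial size, and approximate solutions suffice (Section~\ref{sec:refine}). Strengthening the nuclear norm by a constraint on one factor has precedent in \cite{SLJR}. Alternating minimization under a spectral flatness constraint was used for convolutions in \cite{LLJB}.

\subsubsection{Recovery theorem: Exact and stable recovery}

\begin{thm}\label{thm:binary}
Let $\cH$ be any $K$-dimensional space of $L\times n$ matrices, and let $\mC$ be a binary code. Suppose that
\[
d\ge N+K\log n,\qquad \rho\ge c_0d .
\]
With probability at least $1-20e^{-d}$, the following holds simultaneously for all $\mH\in\cH$ with $\sr(\mH)\ge\rho$, all unit vectors $\vm$, and all $\ve$ with
\begin{equation}\label{eq:noise}
\|\ve\|_2\le10^{-6}\sqrt{\rho/n}\,\|\mH\|_\F .
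\end{equation}
The iterates \eqref{eq:sdp}--\eqref{eq:iter} obey
\begin{equation}\label{eq:bound}
s(\vu_k,\vm)\le2^{-k}+5\,\frac{\|\ve\|_2}{\|\mH\|_\F}\qquad\text{for all }k\ge0 .
\end{equation}
\end{thm}

The operator, the message, and the noise may all be chosen after seeing the code. Only the true operator needs a large stable rank; the rest of $\cH$ is unrestricted. The proof shows that $\|\mH\mC\vm\|_2\approx\|\mH\|_\F$, so the last term in \eqref{eq:bound} is a constant times the noise-to-signal ratio.

Without noise, $\vu_k$ converges geometrically to $\vm$ up to phase. By \eqref{eq:BCm} below, $\mA_k$ then converges to $\mH$ up to phase whenever $\mA\mapsto\mA\mC\vm$ is injective on $\cH$. This is precisely the case in which $\mH$ could be found if the message were known.

Uniqueness alone requires no conditioning.

\begin{prop}\label{prop:unique}
Let $\mC$ be a binary code and $d\ge N+K\log n$. With probability at least $1-16e^{-d}$, the following holds. If $\mH,\mH'\in\cH$, $\rank(\mH)>c_0d$, $\vm\ne\bs0$, and $\mH\mC\vm=\mH'\mC\vm'$, then $\vm'$ is a multiple of $\vm$.
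\end{prop}

We do not know an efficient decoder under this weaker hypothesis for worst-case $\mH$. Nor do we know whether the factor $\log n$ is needed in Theorem~\ref{thm:binary}.

\subsection{Architecture 2: A bank of Gaussian modulators}\label{sec:arch2}
For a Gaussian code and a fixed input, the same decoder reaches the limit of Section~\ref{sec:limits} up to a constant.

\begin{thm}\label{thm:gauss}
Let $\cH$ be any $K$-dimensional space of $L\times n$ matrices, and let $\mC$ be a Gaussian code. Suppose that
\[
d\ge K+N,\qquad\rho\ge c_0d .
\]
Fix $\mH\in\cH$ with $\sr(\mH)\ge\rho$ and a unit vector $\vm$. With probability at least $1-20e^{-d}$, the bound \eqref{eq:bound} holds for all $\ve$ obeying \eqref{eq:noise}.
\end{thm}

When the noise is random, the decoder averages most of it out.

\begin{thm}\label{thm:random}
Fix $\mH$ and $\vm$ as in Theorem~\ref{thm:binary} or Theorem~\ref{thm:gauss}. Let $\ve$ be $\sigma$ times a standard complex Gaussian vector independent of $\mC$, with $2\sigma\sqrt L\le10^{-6}\sqrt{\rho/n}\,\|\mH\|_\F$. With probability at least $1-22e^{-d}$,
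\[
s(\vu_k,\vm)\le2^{-k}+c_1\frac{\sigma}{\|\mH\|_\F}\sqrt{\frac{dL}{\rho}}\qquad\text{for all }k\ge0 .
\]
\end{thm}

For a Gaussian code with $\rho$ of order $L$ and $K\le N$, the error is of order $\sigma\sqrt N/\|\mH\|_\F$. Least squares with the operator known has an error of the same order.

\subsection{Architecture 3: Balancing an ill-conditioned family}\label{sec:arch3}
The stable rank can be far below the rank. When the operator is random with known covariance, we can repair this before any data are taken. Let
\begin{equation}\label{eq:prior}
\mH=\sum_{k=1}^K\gamma_k\mG_k,
\end{equation}
where the $\mG_k$ are arbitrary known matrices and the $\gamma_k$ are independent standard complex Gaussians. Let $R\ge1$ be the largest rank in the span of the $\mG_k$. Then $\rank(\mH)=R$ almost surely.

\begin{lem}\label{lem:scaling}
There are matrices $\mP\in\C^{R\times L}$ and $\mQ\in\C^{n\times R}$, depending only on the $\mG_k$, such that for every $\delta\in(0,1)$,
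\[
\PP\left(\sr(\mP\mH\mQ)\ge\frac{\delta R}{24\log(4R/\delta)}\right)\ge1-\delta .
\]
\end{lem}

The proof in Section~\ref{sec:scaling} constructs $\mP$ and $\mQ$. We now use an $R\times N$ code, transmit $\mQ\mC\vm$, and multiply the received vector by $\mP$. The result is \eqref{eq:model} with operator $\mP\mH\mQ$, which lies in a known space of dimension at most $K$. Conditioning on $\mH$ and applying Theorem~\ref{thm:gauss} gives the following.

\begin{cor}\label{cor:rank}
Let $\mH$ be as in \eqref{eq:prior}, let $\mC$ be an independent Gaussian code, and fix a unit vector $\vm$. Suppose that $d\ge K+N$, $\delta\in(0,1)$, and
\[
R\ge24\,c_0\,\delta^{-1}d\,\log(4R/\delta).
\]
With probability at least $1-\delta-20e^{-d}$, the decoder applied to $\mP\mH\mQ\mC\vm$ with $\rho=c_0d$ satisfies $s(\vu_k,\vm)\le2^{-k}$ for all $k$.
\end{cor}

Thus, for any bilinear map and any centered circular Gaussian law on its first argument, a rank of order $(K+N)\log R$ suffices. For the channel \eqref{eq:ltv} with independent coefficients, $R=L$, and $\mP$ and $\mQ$ can be taken to be multiples of the identity.

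\section{Proof of Lemma~\ref{lem:scaling}}\label{sec:scaling}

We use the operator scaling iteration of Gurvits \cite{Gur,GGOW}, and include the short argument needed here.

A random combination of the $\mG_k$ has rank $R$ almost surely. Fix one, and keep only the rows and columns of an invertible $R\times R$ submatrix. After this restriction and a rescaling, we may assume that the $\mG_k$ are $R\times R$, that $\sum_k\|\mG_k\|_\F^2=R$, and that $\mE=\sum_kb_k\mG_k$ is invertible for some coefficients with $\sum_k|b_k|^2=1$.

For invertible $\mP$ and $\mQ$, write $\mG_k'=\mP\mG_k\mQ$ and
\[
f(\mP,\mQ)=\log|\det\mP|^2+\log|\det\mQ|^2-\sum_k\|\mG_k'\|_\F^2 .
\]
The inequality $\log x\le x-1$ and Cauchy--Schwarz give
\[
\log|\det(\mP\mE\mQ)|^2\le\|\mP\mE\mQ\|_\F^2-R\le\sum_k\|\mG_k'\|_\F^2-R .
\]
Hence $f\le-R+\log|\det\mE|^{-2}$, while $f(\mI,\mI)=-R$.

Start at $\mP=\mQ=\mI$. The matrices $\mM_1=\sum_k\mG_k'\mG_k'^*$ and $\mM_2=\sum_k\mG_k'^*\mG_k'$ are invertible, since the span of the $\mG_k'$ contains an invertible matrix. If $\|\mM_1\|>2$, replace $\mP$ by $\mM_1^{-1/2}\mP$. Otherwise, if $\|\mM_2\|>2$, replace $\mQ$ by $\mQ\mM_2^{-1/2}$.

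Each step preserves $\sum_k\|\mG_k'\|_\F^2=R$. It increases $f$ by $\sum_j(\lambda_j-1-\log\lambda_j)\ge1-\log2>1/4$, where the $\lambda_j$ are the eigenvalues of the matrix being normalized. After at most $4\log|\det\mE|^{-2}$ steps we therefore have $\|\mM_1\|,\|\mM_2\|\le2$. For rational data, this number of steps is polynomial in the input length.

Put $\mH'=\sum_k\gamma_k\mG_k'$. For fixed $R\times R$ matrices $\mZ_j$ and independent real standard Gaussians $\xi_j$, \cite[Theorem~1.5]{Tropp} states that
\[
\PP\Big(\Big\|\sum_j\xi_j\mZ_j\Big\|\ge t\Big)\le2Re^{-t^2/2v},\qquad
v=\max\Big(\Big\|\sum_j\mZ_j\mZ_j^*\Big\|,\Big\|\sum_j\mZ_j^*\mZ_j\Big\|\Big).
\]
Splitting each $\gamma_k$ into real and imaginary parts gives $v\le2$. Thus $\|\mH'\|^2\le4\log(4R/\delta)$ except with probability $\delta/2$.

Next, $\|\mH'\|_\F^2$ is distributed as $\sum_j\omega_j|\gamma_j|^2$, where $\omega_j\ge0$ and $\sum_j\omega_j=R$. For $x>0$,
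\[
\PP\big(\|\mH'\|_\F^2\le xR\big)\le e\,\E e^{-\|\mH'\|_\F^2/(xR)}=e\prod_j\Big(1+\frac{\omega_j}{xR}\Big)^{-1}\le ex .
\]
Taking $x=\delta/6$ completes the proof.\qed

\section{Proof of Theorems~\ref{thm:binary} and~\ref{thm:gauss}}\label{sec:proof}

\subsection{Preliminaries}
We may assume $\rho\le\min(n,L)$, since otherwise no operator has $\sr(\mH)\ge\rho$. The vectors $\vu_k$ do not change when $\vy$ is multiplied by a positive number. We therefore normalize $\|\mH\|_\F=\|\mH\|_\rho=1$, which gives $\|\ve\|_2\le10^{-6}$. We also measure the noise by
\[
\nu=\sup\big\{|\ip{\mA\mC\vw}{\ve}|:\ \mA\in\cH,\ \|\mA\|_\rho\le1,\ \|\vw\|_2\le1\big\}.
\]

\subsection{Sufficient conditions for recovery}
Consider the following conditions, required for all $\mA,\mB\in\cH$ and $\vv,\vw\in\C^N$:
\begin{align}
\|\mC\|&\le2\sqrt n, \tag{C0}\\
\big|\ip{\mA\mC\vw}{\mB\mC\vv}-\ip{\mA}{\mB}\ip{\vw}{\vv}\big|&\le\varepsilon\|\mA\|_\rho\|\mB\|_\rho\|\vw\|_2\|\vv\|_2, \tag{C1}\\
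|\ip{\mA\mC\vw}{\mB\mC\vm}|&\le\varepsilon\|\mA\|_\rho\|\mB\mC\vm\|_2\|\vw\|_2&&\text{if }\vw\perp\vm, \tag{C2}\\
|\ip{\mC\vw}{\mA^*\mH\mC\vm}|&\le\varepsilon\sqrt\rho\,\|\mA^*\mH\mC\vm\|_2\|\vw\|_2&&\text{if }\vw\perp\vm. \tag{C3}
\end{align}
Condition (C2) is what makes recovery exact. Its right side involves $\|\mB\mC\vm\|_2$, which may be much smaller than $\|\mB\|_\rho$, so it does not follow from (C1).

\begin{prop}\label{prop:det}
Suppose that (C0)--(C3) hold with $\varepsilon\le10^{-6}$ and that $\ve$ obeys \eqref{eq:noise}. Then $\nu\le1.01\|\ve\|_2$ and
\[
s(\vu_k,\vm)\le2^{-k}+6\varepsilon\|\ve\|_2+4\nu\qquad\text{for all }k\ge0 .
\]
\end{prop}

By (C1),
\begin{equation}\label{eq:upper}
\|\mA\mC\vv\|_2\le1.01\|\mA\|_\rho\|\vv\|_2\qquad(\mA\in\cH).
\end{equation}
This proves the bound on $\nu$. Condition (C1) also gives $0.99\le\|\vy\|_2\le1.01$. The next two subsections prove the rest of the proposition.

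\subsection{The semidefinite program gives a coarse estimate}
Write the block matrix in \eqref{eq:sdp} as a sum of terms $\vz_i\vz_i^*$, where $\vz_i$ stacks $\va_i\in\C^K$ on top of $\bar\vv_i\in\C^N$. Put $\mA^{(i)}=\sum_ka_i[k]\mB_k$. The constraints become
\[
\sum_i\|\mA^{(i)}\|_\F^2\le1,\qquad\sum_i\|\vv_i\|_2^2\le1,\qquad\sum_i\mA^{(i)}\mA^{(i)*}\preceq\rho^{-1}\mI .
\]
The objective is $\re\sum_i\ip{\vy}{\mA^{(i)}\mC\vv_i}$, and $\bar\mT=\sum_i\vv_i\vv_i^*$. The last constraint says that
\begin{equation}\label{eq:row}
\sum_i\|\mA^{(i)*}\vz\|_2^2\le\|\vz\|_2^2/\rho\qquad\text{for all }\vz\in\C^L .
\end{equation}
By \eqref{eq:row}, Cauchy--Schwarz, (C0) and \eqref{eq:noise}, the noise changes the objective at any feasible point by at most $\|\ve\|_2\|\mC\|/\sqrt\rho\le2\cdot10^{-6}=:\eta$. The single pair $(\mH,\vm)$ is feasible, so by (C1) the optimal value is at least $1-\varepsilon-\eta$.

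Now take an optimal point, and write $\vv_i=\beta_i\vm+\vw_i$ with $\vw_i\perp\vm$. Put $\beta^2=\sum_i|\beta_i|^2\le1$ and $\mA=\sum_i\beta_i\mA^{(i)}$. Cauchy--Schwarz and \eqref{eq:row} give $\|\mA\|_\rho\le\beta$. Hence (C1) yields $|\ip{\mH\mC\vm}{\mA\mC\vm}|\le\beta+\varepsilon$. By (C3) and \eqref{eq:row},
\[
\Big|\sum_i\ip{\mH\mC\vm}{\mA^{(i)}\mC\vw_i}\Big|
\le\varepsilon\sqrt\rho\sum_i\|\mA^{(i)*}\mH\mC\vm\|_2\|\vw_i\|_2
\le\varepsilon\|\mH\mC\vm\|_2\le2\varepsilon .
\]
The optimal value is therefore at most $\beta+3\varepsilon+\eta$, and $\beta\ge1-4\varepsilon-2\eta$.

The matrix $\bar\mT$ is positive semidefinite with trace at most one, and $\vm^*\bar\mT\vm=\beta^2$. Its largest eigenvalue lies in $[\beta^2,1]$, so all the others are at most $1-\beta^2$. It follows that $\beta^2\le|\ip{\vu_0}{\vm}|^2+1-\beta^2$. Thus
\begin{equation}\label{eq:init}
s(\vu_0,\vm)^2\le2(1-\beta^2)\le16\varepsilon+8\eta<10^{-4}.
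\end{equation}

\subsection{The iteration contracts}\label{sec:refine}
Suppose that $s:=s(\vu_k,\vm)\le0.01$. Replacing $(\mH,\vm)$ by $(e^{-i\phi}\mH,e^{i\phi}\vm)$ changes neither the data nor the conditions. We may therefore write
\[
\vu_k=\alpha\vm+\vd,\qquad\vd\perp\vm,\qquad\|\vd\|_2=s,\qquad\alpha=\sqrt{1-s^2}.
\]
Put $\mA=\mA_k$, $\mB=\mH-\alpha\mA$, and $\vr=\vy-\mA\mC\vu_k$. Then $\|\mA\|_\rho\le2.02$, $\|\mB\|_\rho\le3.02$, and
\begin{equation}\label{eq:res}
\vr=\mB\mC\vm-\mA\mC\vd+\ve .
\end{equation}

The operator $\mH/\alpha$ is feasible in \eqref{eq:iter} and has residual $\ve-\mH\mC\vd/\alpha$. By \eqref{eq:upper},
\begin{equation}\label{eq:r}
\|\vr\|_2\le1.02s+\|\ve\|_2\le0.011 .
\end{equation}
Combining this with \eqref{eq:res} and \eqref{eq:upper} gives
\begin{equation}\label{eq:BCm}
\|(\mH-\alpha\mA_k)\mC\vm\|_2=\|\mB\mC\vm\|_2\le3.1s+2\|\ve\|_2\le0.032 .
\end{equation}
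By (C1), $\|\mB\|_\F^2\le0.032^2+3.02^2\varepsilon\le0.033^2$. Hence $\|\mA\|_\F\ge0.967$ and $\|\mA\|_\F^{-2}\le1.1$. In particular,
\[
\|\vv_k-\vu_k\|_2\le1.1\cdot1.01\cdot2.02\,\|\vr\|_2\le0.03,
\]
so $\|\vv_k\|_2\ge0.97$.

For a unit vector $\vw\perp\vm$, the definition of $\vv_k$ and \eqref{eq:res} give
\[
\|\mA\|_\F^2\ip{\vw}{\vv_k}
=\Big(\|\mA\|_\F^2\ip{\vw}{\vd}-\ip{\mA\mC\vw}{\mA\mC\vd}\Big)+\ip{\mA\mC\vw}{\mB\mC\vm}+\ip{\mA\mC\vw}{\ve}.
\]
The first term has modulus at most $4.1\varepsilon s$ by (C1). The second has modulus at most $2.02\varepsilon(3.1s+2\|\ve\|_2)$ by (C2) and \eqref{eq:BCm}. The third has modulus at most $2.02\nu$. Taking the supremum over $\vw$ and dividing by $\|\mA\|_\F^2\|\vv_k\|_2$, we obtain
\begin{equation}\label{eq:contract}
s(\vu_{k+1},\vm)\le12\varepsilon\,s(\vu_k,\vm)+5\varepsilon\|\ve\|_2+3\nu .
\end{equation}
The right side is below $0.01$. Induction from \eqref{eq:init} now proves Proposition~\ref{prop:det}.\qed

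\medskip
Suppose the programs are solved only to within $\tau\|\vy\|_2$ of their optimal values, with $\tau\le10^{-6}$. Then the lower bound on $\beta$ drops by at most $1.01\tau$, and the first bounds in \eqref{eq:r} and \eqref{eq:BCm} grow by at most $1.01\tau$. The numerical bounds remain valid, and \eqref{eq:contract} gains a term of at most $3\varepsilon\tau$. Polynomial-time approximate solvers therefore suffice.

\subsection{Key lemmas}
The following lemmas verify (C0)--(C3). In each, $\varepsilon=c_2\sqrt{d/\rho}$ for a sufficiently large $c_2$.

\begin{lem}\label{lem:iso}
Let $\mC$ be a binary or Gaussian code. If $d\ge K+N$, $\rho\le n$, and $\rho/d$ exceeds a numerical constant, then (C0) and (C1) hold with probability at least $1-8e^{-d}$.
\end{lem}

\begin{lem}\label{lem:gauss}
Let $\mC$ be a Gaussian code and $d\ge K+N$. For fixed $\mH$ and $\vm$, conditions (C2) and (C3) hold with probability at least $1-2e^{-d}$.
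\end{lem}

For binary codes we need concentration over a nonlinear family. Call a set $\cM$ of $n\times n$ matrices \emph{$D$-admissible} if both of the following hold.
\begin{enumerate}
\item Every $\mM\in\cM$ has $\|\mM\|\le1$ and $\|\mM\|_\F^2\le D$.
\item There are a matrix $\bs p$ of complex polynomials and a strictly positive real polynomial $q$, all of degree at most $4n$ in $4K$ real variables, such that $\cM\subset\{\bs p(x)/q(x):x\in\R^{4K}\}$.
\end{enumerate}

\begin{lem}\label{lem:rational}
Let $\mC$ be a binary code, let $N+K\log n\le d\le n$, and put $D=c_3d$ for a sufficiently large $c_3$. For a fixed $D$-admissible set $\cM$, with probability at least $1-4e^{-d}$,
\[
\big|\ip{\mC\vw}{\mM\mC\vv}-\tr(\mM)\ip{\vw}{\vv}\big|\le D/8
\]
for all $\mM\in\cM$ and all unit vectors $\vv,\vw$.
\end{lem}

\begin{lem}\label{lem:binary}
Let $\mC$, $d$, and $D$ be as in Lemma~\ref{lem:rational}. With probability at least $1-12e^{-d}$,
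\begin{equation}\label{eq:angle}
|\ip{\mC\vw}{\mA^*\mB\mC\vm}|\le2\sqrt D\,\|\mA^*\mB\mC\vm\|_2
\end{equation}
for all $\mA,\mB\in\cH$ and all orthonormal pairs $\vm,\vw$.
\end{lem}

Taking $\mB=\mH$ in \eqref{eq:angle} gives (C3). The bound $\|\mA^*\mB\mC\vm\|_2\le\rho^{-1/2}\|\mA\|_\rho\|\mB\mC\vm\|_2$ gives (C2). Both hold for all $\mH$ and $\vm$ at once.

Choose $c_0\ge c_3$ so large that $\varepsilon\le10^{-6}$ and Lemma~\ref{lem:iso} applies. Since $6\varepsilon\|\ve\|_2+4\nu\le5\|\ve\|_2$, Proposition~\ref{prop:det} with Lemmas~\ref{lem:iso} and~\ref{lem:binary} proves Theorem~\ref{thm:binary}. With Lemmas~\ref{lem:iso} and~\ref{lem:gauss}, it proves Theorem~\ref{thm:gauss}.

\section{Proof of Key Lemmas}

\subsection{Concentration and counting inequalities}
We use three standard facts.

\paragraph{Quadratic forms.} The Hanson--Wright inequality \cite[Theorem~1.1]{RV} concerns a vector $\bs\xi$ of independent uniform signs or real standard Gaussians and a fixed real matrix $\mZ$. It gives
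\[
|\bs\xi^\T\mZ\bs\xi-\tr\mZ|\le c\,\big(\sqrt t\,\|\mZ\|_\F+t\|\mZ\|\big)
\]
with probability at least $1-2e^{-t}$, for a numerical constant $c$. For fixed $\mM$ and $\|\vv\|_2,\|\vw\|_2\le1$, the quantity $\ip{\mC\vw}{\mM\mC\vv}$ is a quadratic form in the entries of $\mC$. Its matrix is the Kronecker product of $\bar\vw\vv^\T$ and $\mM$, whose two norms are at most those of $\mM$. Separating real and imaginary parts, we get for either code
\begin{equation}\label{eq:hw}
\big|\ip{\mC\vw}{\mM\mC\vv}-\tr(\mM)\ip{\vw}{\vv}\big|\le c_4\big(\sqrt t\,\|\mM\|_\F+t\|\mM\|\big)
\end{equation}
with probability at least $1-4e^{-t}$.

\paragraph{Nets.} The unit ball of any norm on $\C^j$ has a $1/8$-net with at most $17^{2j}\le e^{6j}$ points. Let $\Phi$ be real-linear in each of at most four arguments. Replacing one argument at a time by a nearest net point shows that
\begin{equation}\label{eq:net}
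\sup_{\text{unit balls}}|\Phi|\le2\max_{\text{nets}}|\Phi| .
\end{equation}

\paragraph{Sign patterns.} Consider $J$ real polynomials of degree at most $\Delta$ in $j\le J$ real variables. They realize at most
\begin{equation}\label{eq:warren}
(8e\Delta J/j)^j
\end{equation}
sign vectors in $\{-,0,+\}^J$. This is Warren's theorem \cite{Warren} in the form of \cite[Corollary~2.1]{GJ}.

\subsection{Proof of Lemma~\ref{lem:iso}}
If $\|\mA\|_\rho,\|\mB\|_\rho\le1$, then $\mM=\mA^*\mB$ has $\|\mM\|_\F\le\rho^{-1/2}$ and $\|\mM\|\le\rho^{-1}$. The difference in (C1) is real-linear in each of $\mA,\mB,\vv,\vw$, and the product of the four nets has at most $e^{12d}$ points. Apply \eqref{eq:hw} with $t=13d$, a union bound, and \eqref{eq:net}. Except with probability $4e^{-d}$, the difference is at most
\[
2c_4\big(\sqrt{13d/\rho}+13d/\rho\big)\le\varepsilon
\]
on the unit balls. This is (C1).

The same argument with $\mM=\mI$ gives $\|\mC^*\mC-n\mI\|\le2c_4(\sqrt{13dn}+13d)\le n$, except with probability $4e^{-d}$. This implies (C0).\qed

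\subsection{Proof of Lemma~\ref{lem:gauss}}
Condition on $\mC\vm$. The restriction of $\mC$ to $\vm^\perp$ is an independent standard complex Gaussian map. The subspaces
\[
V_1=\{\mB\mC\vm:\mB\in\cH\},\qquad V_2=\{\mA^*\mH\mC\vm:\mA\in\cH\}
\]
are now fixed and have dimension at most $K$.

Take $\vz\in V_1$ and $\vw\perp\vm$ of length at most one, and $\|\mA\|_\rho\le1$. Then $\ip{\mA\mC\vw}{\vz}$ is a complex Gaussian of variance at most $\|\mA^*\vz\|_2^2\le1/\rho$. Its modulus exceeds $\sqrt{13d/\rho}$ with probability at most $e^{-13d}$. The product of the three nets has at most $e^{12d}$ points, so \eqref{eq:net} gives (C2) except with probability $e^{-d}$.

For $\vz\in V_2$, the variable $\ip{\mC\vw}{\vz}$ has variance at most one. The same argument bounds it by $2\sqrt{13d}$ on the unit balls, which is (C3).\qed

\subsection{Proof of Lemma~\ref{lem:rational}}
Consider the real polynomials
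\[
\re p[a,b]-\ell n^{-3}q,\qquad\operatorname{Im}p[a,b]-\ell n^{-3}q,
\]
for $a,b\in\{1,\ldots,n\}$ and integers $|\ell|\le n^3$. Their number $J$ satisfies $4K\le J\le6n^5$. By \eqref{eq:warren} and $n\ge3$, they realize at most $(48en^6)^{4K}\le n^{44K}$ sign vectors. For each sign vector realized at a point $x$ with $\bs p(x)/q(x)\in\cM$, choose one such matrix as a representative.

The entries of every $\mM\in\cM$ have modulus at most one. Hence their real and imaginary parts differ from those of the corresponding representative $\mM'$ by at most $n^{-3}$, and $\|\mM-\mM'\|_\F\le\sqrt2\,n^{-2}$. Since $\|\mC\|^2\le nN\le n^2$, replacing $\mM$ by $\mM'$ changes the expression in the lemma by at most $3$.

There are at most $n^{44K}e^{12N}\le e^{44d}$ triples consisting of a representative and two net vectors. Apply \eqref{eq:hw} with $t=45d$, a union bound, and \eqref{eq:net}. With probability at least $1-4e^{-d}$, the expression is everywhere at most
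\[
2c_4\big(\sqrt{45dD}+45d\big)+3 .
\]
This is at most $D/8$ when $c_3$ is large enough.\qed

\subsection{Proof of Lemma~\ref{lem:binary}}
For a matrix $\mF$ with singular values $\sigma_j$, define
\[
\mPi=\mI-(\mI+\mF\mF^*)^{-1},\qquad
\mPi'=\mI-(\mI+\mF^*\mF)^{-1},\qquad
\mZ=(\mI+\mF\mF^*)^{-1}\mF,
\]
and $\theta(\mF)=\sum_j\sigma_j^2/(1+\sigma_j^2)$. The singular value decomposition shows that
\begin{equation}\label{eq:facts}
\mF=\mPi\mF+\mZ,\qquad\mPi^2\preceq\mPi,\qquad\mPi'\preceq\mF^*\mF,\qquad\tr\mPi=\tr\mPi'=\theta(\mF).
\end{equation}
Each of the three matrices has operator norm at most one and squared Frobenius norm at most $\theta(\mF)$, however large or ill-conditioned $\mF$ is.

Now let $\mF=\mA^*\mB$ with $\mA,\mB\in\cH$. Its entries are quadratic in the $4K$ real coordinates of $(\mA,\mB)$. By Cramer's rule, the entries of $\mPi$, $\mPi'$, and $\mZ$ are polynomials of degree at most $4n$ divided by $q=\det(\mI+\mF^*\mF)$. The polynomial $q$ is positive and has degree at most $4n$. As $\mF$ ranges over the products with $\theta(\mF)\le D$, these matrices thus form three $D$-admissible sets. We work on the event, of probability at least $1-12e^{-d}$, that Lemma~\ref{lem:rational} holds for all three.

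Let $\vm,\vw$ be orthonormal, and suppose $\theta(\mF)\le D$. Then
\[
\|\mPi\mC\vw\|_2^2\le\ip{\mC\vw}{\mPi\mC\vw}\le9D/8,\qquad
|\ip{\mC\vw}{\mZ\mC\vm}|\le D/8,
\]
where the second bound uses $\ip{\vw}{\vm}=0$. The first identity in \eqref{eq:facts} gives
\begin{equation}\label{eq:almost}
|\ip{\mC\vw}{\mF\mC\vm}|\le\sqrt{9D/8}\,\|\mF\mC\vm\|_2+D/8 .
\end{equation}

It remains to remove the additive term. The set of products is closed under scaling, and \eqref{eq:angle} is homogeneous. As $t$ increases from $0$ to $\infty$, $\theta(t\mF)$ increases continuously from $0$ toward $\rank(\mF)$.

If $\rank(\mF)\le D$, then \eqref{eq:almost} applies to $t\mF$ for every $t>0$. Dividing by $t$ and letting $t\to\infty$ proves \eqref{eq:angle}.

If $\rank(\mF)>D$, rescale $\mF$ so that $\theta(\mF)=D$. By \eqref{eq:facts} and Lemma~\ref{lem:rational},
\[
\|\mF\mC\vm\|_2^2\ge\ip{\mC\vm}{\mPi'\mC\vm}\ge7D/8 .
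\]
Hence $D/8\le\sqrt{D/56}\,\|\mF\mC\vm\|_2$. Substituting this into \eqref{eq:almost} proves \eqref{eq:angle}.\qed

\section{Proof of Theorem~\ref{thm:random} and Proposition~\ref{prop:unique}}\label{sec:last}

\subsection{Proof of Theorem~\ref{thm:random}}
Normalize $\|\mH\|_\F=1$, and condition on a code satisfying (C0)--(C3). Gaussian concentration gives $\|\ve\|_2\le2\sigma\sqrt L$ except with probability $e^{-L}\le e^{-d}$. On that event \eqref{eq:noise} holds.

For $\|\mA\|_\rho\le1$ and $\|\vw\|_2\le1$, the variable $\ip{\mA\mC\vw}{\ve}$ is a complex Gaussian of variance at most $(1.01\sigma)^2$, by \eqref{eq:upper}. A union bound over the two nets and \eqref{eq:net} give $\nu\le2.02\,\sigma\sqrt{13d}$, except with probability $e^{-d}$. Proposition~\ref{prop:det} now yields
\[
s(\vu_k,\vm)\le2^{-k}+12c_2\,\sigma\sqrt{dL/\rho}+8.08\,\sigma\sqrt{13d}.
\]
The theorem follows because $\rho\le L$.\qed

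\subsection{Proof of Proposition~\ref{prop:unique}}
We may assume $d\le n$, since otherwise no operator has the required rank. Let $\mF=[\mA\ \ \mB]$ be an $L\times2n$ matrix with $\mA,\mB\in\cH$, and define $\mPi'$ and $\theta(\mF)$ as in the proof of Lemma~\ref{lem:binary}. The entries of $\mF$ are linear in $4K$ real variables, so $\det(\mI+\mF^*\mF)$ has degree at most $4n$. As $\mF$ ranges over the matrices of this form with $\theta(\mF)\le D$, the four $n\times n$ blocks of $\mPi'$ form four $D$-admissible sets. Lemma~\ref{lem:rational} holds for all four with probability at least $1-16e^{-d}$.

Suppose that $\mH\mC\vm=\mH'\mC\vm'$ and that $\vm'$ is not a multiple of $\vm$. After rescaling, $\vm'=\alpha\vm+\beta\vw$ with $\vm,\vw$ orthonormal and $\beta\ne0$. Put
\[
\mF=[\,\mH-\alpha\mH'\ \ \ {-\beta\mH'}\,],\qquad
\vx=\begin{bmatrix}\mC\vm\\ \mC\vw\end{bmatrix}.
\]
Then $\mF\vx=\bs0$. The column space of $\mF$ contains that of $\mH$, so $\rank(\mF)>c_0d\ge D$. We can therefore rescale $\mF$ so that $\theta(\mF)=D$. Applying Lemma~\ref{lem:rational} to each block gives
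\[
0=\|\mF\vx\|_2^2\ge\vx^*\mPi'\vx\ge\tr\mPi'-4\cdot\frac D8=\frac D2 ,
\]
a contradiction.\qed

\end{document}
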